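\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{Id}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\blup}[2]{\mathrm{Bl}_{#1}{#2}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\vol}{\mathcal{V}}
\newcommand{\mol}{\mathscr{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sg}{\Sigma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{obs}[example]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[example]{Proposition}
\newtheorem{thm}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{cor}[example]{Corollary}
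\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title{Molino sheaves and blow-ups of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Molino sheaf of the blow-up of a complete singular Riemannian foliation is the inverse image of the original sheaf, with no smoothness or compactness assumption. The main tool is a local normal form for Molino fields. It also shows that smoothness of the sheaf at a point depends only on the infinitesimal foliation there. This gives the strong Molino conjecture whenever the infinitesimal foliations are closed or homogeneous, and, for an arbitrary complete foliation, outside a set of codimension at least eight. Finally, on a compact manifold with finite fundamental group and nonzero Euler characteristic, we show that a singular Riemannian foliation is closed if and only if its infinitesimal foliations are.
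\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a complete Riemannian foliation $\fol$ are the orbits of a locally constant sheaf $\mol_\fol$ of transverse Killing fields, the Molino sheaf \cite{molino}. When $\fol$ is singular, this sheaf is built on the regular locus and extended by continuity. The \emph{strong Molino conjecture} \cite[p.~215]{molino} asserts that the extended fields have smooth representatives. Alexandrino and Radeschi \cite{AR} proved the weaker assertion that the leaf closures form a singular Riemannian foliation $\overline\fol$. The strong conjecture was proved for orbit-like foliations by Caramello \cite[Theorem~3.4]{Ca}, and recently for infinitesimally polar foliations by Caramello and Ribeiro dos Santos \cite{CS2}.

Blow-ups were brought into the subject by Molino \cite{molinodes}. Alexandrino \cite{Al} showed that repeatedly blowing up the locus $\Sg$ of leaves of least dimension turns a singular Riemannian foliation of a compact manifold into a regular one. Caramello and Ribeiro dos Santos \cite[Theorem~A]{CS} computed the Molino sheaf of the blow-up when $M$ is compact and $\mol_\fol$ is smooth. Their proof lifts the flows of smooth representatives, so it applies only to foliations satisfying the strong Molino conjecture. Our first result removes both hypotheses.

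\begin{thmx}[Theorem~\ref{thm blowup}]\label{thmA}
Let $(M,\fol)$ be a complete singular Riemannian foliation and let $\pi\colon\blup{\Sg}{M}\to M$ be the blow-down along its minimal locus. Then $\pi$ induces an isomorphism
\[\mol_{\blup{\Sg}{\fol}}\cong\pi^{-1}\mol_\fol.\]
This sheaf is smooth if and only if $\mol_\fol$ is smooth on $M\setminus\Sg$.
\end{thmx}

It follows that the desingularization of \emph{every} singular Riemannian foliation of a compact simply connected manifold is a Killing foliation. The orbifold approximation theorem \cite[Theorem~C]{CS} therefore applies to all of them (Corollary~\ref{cor killing}).

Theorem~\ref{thmA} comes from a normal form (Theorem~\ref{thm normal form}). Near a point $x$, every Molino field is the sum of a smooth field and of Molino fields of the infinitesimal foliation $\fol_x$, taken with smooth coefficients. We work in the normal bundle of a leaf closure, as in \cite{AR,AIMS,dMS}. Those papers study the subfoliation spanned by linearized vector fields, whereas we keep track of the holonomy of $\fol$ itself. The normal form identifies the exact obstruction to smoothness.

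\begin{thmx}[Proposition~\ref{prop lipschitz} and Theorem~\ref{thm smooth}]\label{thmB}
Let $\fol$ be a complete singular Riemannian foliation. Every section of $\mol_\fol$ has a locally Lipschitz representative. The sheaf is smooth at $x$ if and only if there is a compact connected group $H$ of linear isometries of $\nu_xL_x$, preserving $\fol_x$, such that $\overline L=H\cdot L$ for every regular leaf $L$ of $\fol_x$.
\end{thmx}

\begin{thmx}[Corollaries~\ref{cor classes} and~\ref{cor codim}]\label{thmC}
The strong Molino conjecture holds for a complete singular Riemannian foliation $\fol$ if each of its infinitesimal foliations is closed, is homogeneous, or has homogeneous closure. It also holds if $\dim\fol\leq3$ or $\codim\fol\leq3$. For every complete $\fol$, the Molino sheaf is smooth outside a closed union of strata of codimension at least eight.
\end{thmx}

Orbit-like and infinitesimally polar foliations have closed infinitesimal foliations, so the first case alone contains the smoothness theorems of \cite{Ca} and \cite{CS2}. We do not settle the conjecture in full. By Theorem~\ref{thmB}, what remains is a question about nonclosed foliations of round spheres (Remark~\ref{rem remains}).

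Our last result concerns closedness. A regular Riemannian foliation of a compact manifold with finite fundamental group and nonzero Euler characteristic is closed \cite[Theorem~F]{CT}. This fails for singular foliations, as an irrational flow on $S^4$ shows. A substitute was given in \cite[Theorem~B]{CS}, for smooth Molino sheaves and singular strata of codimension at least three. We drop both assumptions, and we show that the failure is always visible in an infinitesimal foliation. Write $\mathfrak g_\fol$ for the structural Lie algebra.

\begin{thmx}[Theorem~\ref{thm euler}]\label{thmD}
Let $\fol$ be a singular Riemannian foliation of a compact connected manifold $M$ with finite fundamental group. Then
\[\chi(M)=\chi\bigl(\{x\in M\mid\dim\mathfrak g_{\fol_x}=\dim\mathfrak g_\fol\}\bigr).\]
If $\chi(M)\neq0$, then $\fol$ is closed if and only if all its infinitesimal foliations are closed. Moreover, $\fol$ is closed whenever $\chi(M)\neq\sum_j\chi(\Sg_j)$, where the $\Sg_j$ are the centers of even codimension in the desingularization.
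\end{thmx}

The proof combines the normal form with a theorem of Radeschi and Khalili Samani \cite{RK} on the topology of closed leaves. One of its steps extends the stability criterion of de Melo, Ribeiro dos Santos and Struchiner \cite{dMRS} to nonclosed infinitesimal foliations.

\section{Background}

This section fixes notation and lists the results that we quote. Manifolds are connected unless we say otherwise.

\subsection{Singular Riemannian foliations}\label{sec srf}

A \emph{singular Riemannian foliation} $\fol$ of a Riemannian manifold $M$ is a partition into connected immersed submanifolds, the leaves, with two properties. Smooth \emph{vertical} fields, that is, fields tangent to all leaves, span the tangent space of each leaf $L_x$. A geodesic normal to one leaf is \emph{horizontal}, that is, normal to every leaf it meets. We call $\fol$ \emph{complete} if the metric is complete. A smooth field is \emph{foliate} if its brackets with vertical fields are vertical, or equivalently if its local flow preserves $\fol$. A \emph{transverse field} is a foliate field taken modulo vertical ones.

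The \emph{strata} are the components of the sets on which $\dim L_x$ is constant. Singular strata have codimension at least two, so the regular locus $M_\reg$ meets each connected open set in a connected dense subset \cite[Section~6.2]{molino}. A horizontal geodesic through a regular point has isolated singular points \cite[Corollary~2.11]{Al}.

An \emph{infinitesimal foliation} is a singular Riemannian foliation $\vol$ of a Euclidean space $V$ having the origin as a leaf. It is the cone over its restriction to the unit sphere $S(V)$. Its zero-dimensional leaves fill a subspace $V_0$, and $\vol$ is the product of the \emph{trivial factor} $V_0$, foliated by points, and an infinitesimal foliation of $V_1=V_0^\perp$. Each $x\in M$ determines an infinitesimal foliation $\fol_x$ of $\nu_xL_x$. Near $x$, the foliation $\fol$ is diffeomorphic to the product of a single leaf $\RR^p$ with $\fol_x$. For these facts see \cite[Theorem~6.1 and Proposition~6.5]{molino} and \cite[Section~2]{AR}.

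Suppose that $\fol$ is complete. Then $\overline\fol$ is a singular Riemannian foliation \cite{AR}. A leaf closure $B$ lies in one stratum and has a tube of constant radius $\varepsilon$ \cite[Proposition~16]{MR}, which we identify with a disk bundle in $\nu B$. The leaves in this tube stay at constant distance from $B$, and the foliation extends to a foliation of $\nu B$ that is invariant under positive homotheties \cite[Section~4]{AR}.

\begin{lemma}\label{lem basics}
The following hold for singular Riemannian foliations.
\begin{enumerate}[(i)]
\item A continuous field that is vertical on $M_\reg$ is vertical. Hence a smooth field that is foliate on $M_\reg$ is foliate.
\item If foliated diffeomorphisms $\Psi_k$ and their inverses converge in $C^1_{\mathrm{loc}}$, then the limit $\Psi$ is foliated.
\item An infinitesimal foliation is invariant under $-\id$.
\end{enumerate}
\end{lemma}

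\begin{proof}
(i) For a dense set of $\eta\in\nu_xL_x$, the geodesic $\gamma(t)=\exp_x(t\eta)$ is regular for small $t>0$. The field is orthogonal to $\dot\gamma(t)$ for those $t$, and so to $\eta$.

(ii) The leaf dimension is lower semicontinuous. Applying this to $\Psi_k$ and to $\Psi_k^{-1}$ shows that $\Psi$ preserves it. Vertical fields spanning $T_{\Psi(x)}\fol$ therefore span $T_{\Psi_k(x)}\fol$ for large $k$, and $d\Psi(T_x\fol)=T_{\Psi(x)}\fol$.

(iii) A horizontal great circle leaving $v$ with velocity $\eta$ reaches $-v$ with velocity $-\eta$. So the leaves through $v$ and $-v$ have the same normal space.
\end{proof}

\subsection{Molino's theory}\label{sec molino}

Let $\mathcal H$ be the holonomy pseudogroup of $\fol|_{M_\reg}$ and let $\overline{\mathcal H}$ be its $C^1$-closure. For an open set $O\subset M$, the space $\mol_\fol(O)$ consists of the transverse fields on $O\cap M_\reg$ whose local flows on transversals belong to $\overline{\mathcal H}$. This description, due to Haefliger and Salem \cite[Appendix~D]{molino}, involves no metric. The sections are Killing for every transverse metric, so they are determined by their $1$-jets at a regular point. A \emph{representative} of a section $X$ is a vector field on $O$ whose class modulo $T\fol$ is $X$ at each regular point. The sheaf is \emph{smooth at $x$} if every germ at $x$ has a smooth representative, which is then foliate by Lemma~\ref{lem basics}. For complete $\fol$ we use two facts.

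\begin{enumerate}[(M1)]
\item The sheaf $\mol_\fol$ is locally constant, of rank $\dim\mathfrak g_\fol$. Its sections extend continuously to the singular strata, where they restrict to transverse Killing fields, and they span $T_x\overline{L_x}/T_xL_x$ at every point \cite[Lemma~6.5 and Proposition~6.8]{molino}. In particular, $\fol$ is closed if and only if $\mol_\fol=0$.
\item Let $\Fr$ be the transverse orthonormal frame bundle over $M_\reg$. The leaf closures of the lifted foliation are the fibers of a submersion $\varpi\colon\Fr\to\mathcal W$ onto a Hausdorff manifold. The kernel of $d\varpi$ is spanned by the lifted leaves and the natural lifts of sections of $\mol_\fol$ \cite[Chapters~4--5 and Appendix~D]{molino}.
\end{enumerate}
We need (M2) only for infinitesimal foliations. For these it also follows from the regular complete case, since the regular part of the sphere is a saturated open subset of its desingularization, and any two transverse metrics have isomorphic foliated frame bundles.

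For an infinitesimal foliation $(V,\vol)$ we write
\[\fa=\mol_\vol(V),\qquad K=\{R\in\mathrm O(V)\mid R\text{ maps leaves to leaves}\},\qquad\fk=\mathrm{Lie}(K).\]
The sheaf $\mol_\vol$ is constant because $V$ is contractible. Global transverse fields are invariant under $\overline{\mathcal H}$, so $\fa$ is abelian. The holonomy of $V\setminus\{0\}=S(V)\times\RR_{>0}$ acts trivially on the second factor. Hence the elements of $\fa$ are Molino fields of $S(V)$, extended homogeneously with degree one. For the same reason a trivial factor does not affect $\fa$. By Lemma~\ref{lem basics}, the group $K$ is compact and $\fk$ consists of the skew-symmetric linear fields that are foliate on $V_\reg$.

\subsection{Blow-ups}\label{sec blowups}

Let $\Sg$ be the minimal locus of a foliation that is not regular. Let $\pi\colon\blup{\Sg}{M}\to M$ be the projective blow-up, with exceptional divisor $E=\mathbb P(\nu\Sg)$. The foliation $\blup{\Sg}{\fol}$ is spanned by the local smooth fields that are tangent to $\fol$ off $E$ \cite[Section~3]{CS}.

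Suppose that $M$ is compact. Then $\blup{\Sg}{\fol}$ and its restriction to $E$ are singular Riemannian foliations, and one leaf dimension fewer occurs upstairs \cite[Theorem~1.2]{Al}. We say that the \emph{depth} drops by one. Iteration ends with a regular foliation $\blup{}{\fol}$ and a map $\Pi\colon\blup{}{M}\to M$, the \emph{desingularization}. A neighborhood of $E$ is doubly covered by $S(\nu\Sg)\times(-\varepsilon,\varepsilon)$, where the foliation is the product of that of a small distance tube about $\Sg$ with the foliation by points \cite[Proposition~3.2]{CS}.

\section{A normal form for Molino fields}

Throughout this section $\fol$ is complete, $B$ is a leaf closure, and $\rho\colon\nu B\to B$ is the projection. The first lemma is a version of the semi-local models in \cite{AR,MR,AIMS}. We include a proof because we need trivializations that are isometric in the directions transverse to the leaves of $B$ as well.

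\begin{lemma}\label{lem charts}
There is an infinitesimal foliation $(V,\vol)$ with the following property. Every $b\in B$ lies in a foliation chart $U=P\times W$ of $\fol|_B$, with $P$ and $W$ balls, over which there is a fiberwise linear and isometric trivialization $\nu B|_U\cong U\times V$ whose leaves are
\[P\times\{w\}\times L,\qquad w\in W,\ L\in\vol.\]
The transition maps take values in $K$, and $\vol$ agrees with $\fol_b$ up to a trivial factor.
\end{lemma}

We call these trivializations \emph{linear charts}.

\begin{proof}
Take a local model $\RR^p\times W'\times V_1$ at $b$, in which $W'$ is the trivial factor of $\fol_b$. Since $B$ is saturated and lies in the stratum, it has the form $\RR^p\times B_0\times\{0\}$ for a submanifold $B_0\subset W'$. Change coordinates in $W'$ so that $W'=W\times V_0$ and $B_0=W\times\{0\}$, and put $V=V_0\oplus V_1$. This gives a foliated diffeomorphism $\Psi$ between neighborhoods of the zero sections of $U\times V$ and $\nu B|_U$, which is the identity on $U$. Both foliations are invariant under the fiberwise homotheties $h_\lambda$. As $\lambda\to0$, the maps $h_\lambda^{-1}\Psi h_\lambda$ converge smoothly to a vector bundle isomorphism $\Psi_0$. It is foliated by Lemma~\ref{lem basics}.

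The function $|\Psi_0(u,v)|^2=\langle S(u)v,v\rangle$ is constant on leaves. So the positive symmetric matrix $S(u)$ depends only on the component $w$ of $u$, and it defines a basic quadratic form on $V$. The inner product of the gradients of two basic functions is basic. Hence every polynomial in $S(w)$ defines a basic quadratic form, as in \cite{MR2}, and in particular $\log S(w)$ does. The gradient of a basic function is foliate, so the linear field $\log S(w)$ has a foliate flow and $S(w)^{-1/2}$ preserves $\vol$. The map $(u,v)\mapsto\Psi_0(u,S(w)^{-1/2}v)$ is the required trivialization.

Transition maps are linear isometries preserving $T\fol\cap\ker d\rho$, and so they preserve the fiber foliations. Since $B$ is connected, a single model $(V,\vol)$ serves for all charts.
\end{proof}

In a linear chart the tube about $B$ is $U\times V^\varepsilon$, where $V^\varepsilon$ is a ball. This set is contractible, so $\mol_\fol$ is constant on it.

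\begin{thm}\label{thm normal form}
In a linear chart, every section of $\mol_\fol$ over $U\times V^\varepsilon$ has the form
\begin{equation}\label{eq normal form}
X=\xi(w)+A(w)v+Z_w(v)\pmod{T\fol},
\end{equation}
where $\xi$ is a smooth vector field on $W$, and $w\mapsto A(w)\in\fk$ and $w\mapsto Z_w\in\fa$ are smooth maps. Conversely, every $Z\in\fa$, regarded as a field independent of $U$, is a section of $\mol_\fol$. If $B$ is a single leaf with finite fundamental group, then all sections are of this last kind.
\end{thm}

\begin{proof}
Let $\varpi\colon\Fr\to\mathcal W$ be the submersion of (M2) for $(V,\vol)$. The compact group $K$ acts on $\Fr$ and permutes the fibers of $\varpi$, so it acts smoothly on $\mathcal W$. Its orbits are embedded submanifolds and $\mathcal W/K$ is Hausdorff.

We first construct an invariant of the holonomy. Over the regular part of the tube, $\ker d\rho$ projects onto a subbundle $Q$ of the normal bundle $TM/T\fol$. In a linear chart, $Q$ is the pullback of the normal bundle of $\vol$. It inherits a metric from the Euclidean metric of $V$, and its orthonormal frame bundle is $U\times\Fr$. The transition maps take values in $K$. Hence neither this metric nor the continuous map
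\[\kappa(u,e)=K\cdot\varpi(e)\in\mathcal W/K\]
depends on the chart. The holonomy of a leafwise path inside one chart is the product of $\id_W$ with a holonomy transformation of $\vol$. Its differential therefore preserves $Q$, the metric on $Q$, and $\kappa$. The tube is saturated, so subdividing paths shows that every element of $\mathcal H$ between transversals in the tube preserves these three objects. These are closed conditions on $1$-jets, so they also hold for $\overline{\mathcal H}$.

Now let $X$ be a section, and let $T\subset V^\varepsilon_\reg$ be a small connected transversal to $\vol$. The local flow of $X$ on the transversal $W\times T$ lies in $\overline{\mathcal H}$. Since it preserves $Q$, it has the form $(w,v)\mapsto(\beta_t(w),\phi_{t,w}(v))$. Since it preserves the metric on $Q$, each $\phi_{t,w}$ is a local isometry of $T$. Thus $X=\xi(w)+X_w$, where $X_w$ is a Killing field of $T$. Fix a frame $e$ over $T$. Invariance of $\kappa$ says that the curve $t\mapsto d\phi_{t,w}(e)$ stays in the embedded submanifold $\varpi^{-1}(K\cdot\varpi(e))$. By (M2), the tangent space of this submanifold at $e$ is spanned by the lifted leaf and by the natural lifts of $\fk$ and $\fa$. So $X_w$ has the same $1$-jet at one point as some element of
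\[\mathfrak i=\text{the space of transverse Killing fields on $V_\reg$ induced by $\fk$ and $\fa$}.\]
Consequently $X_w$ is the restriction to $T$ of a unique element of $\mathfrak i$. This element depends smoothly on $w$, because $\mathfrak i$ is finite dimensional and embeds in the space of $1$-jets at a point.

The field $\xi$ and the map $W\to\mathfrak i$ are locally constant as functions of the position of $T$. They are therefore independent of $T$, since $V^\varepsilon_\reg$ is connected. Composing with a linear right inverse of $\fk\oplus\fa\to\mathfrak i$ gives \eqref{eq normal form}.

Conversely, the local flow of $Z\in\fa$ is a $C^1$-limit of holonomy transformations $\psi_k$ of $\vol$. The maps $\id_W\times\psi_k$ are holonomy transformations of $\fol$, so $Z$ is a section of $\mol_\fol$.

Finally, suppose that $B$ is a leaf, so that $W$ is a point. Let $R(u)\in K$ be a transition map. For a fixed frame $e$, the curve $u\mapsto(u,e)$ in the first chart lies in a lifted leaf. The function $\varpi$ of the second chart is constant along lifted leaves, so $R(u)\cdot\varpi(e)$ is locally constant in $u$. The transition maps thus define a flat bundle over $B$ with fiber $\mathcal W$. If $\pi_1(B)$ is finite, so is its monodromy group $\Gamma$. After composing each chart with an element of $K$, all transition maps act on $\mathcal W$ through $\Gamma$. Then $\kappa$ lifts to a holonomy invariant map with values in $\mathcal W/\Gamma$. Its level sets in $\Fr$ have tangent spaces $\ker d\varpi$, and the argument above gives $X\in\fa$.
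\end{proof}

\begin{cor}\label{cor defect}
The function $d(x)=\dim\mathfrak g_{\fol_x}$ is constant on strata, is upper semicontinuous, and satisfies $d(x)\leq\dim\mathfrak g_\fol$. Equality holds if $L_x$ is closed and has finite fundamental group.
\end{cor}

\begin{proof}
The inequality and the equality case are contained in Theorem~\ref{thm normal form}. Up to trivial factors, the infinitesimal foliations of $\fol$ near $x$ are those of $\fol_x$, and along the stratum they are all isomorphic to $\fol_x$. So the inequality, applied to $\fol_x$, gives $d(y)\leq d(x)$ for $y$ near $x$, with equality on the stratum.
\end{proof}

\begin{prop}\label{prop lipschitz}
Every section of $\mol_\fol$ has a locally Lipschitz representative.
\end{prop}

\begin{proof}
Representatives can be glued by a partition of unity, so the statement is local. We use induction on $\dim M$. By \eqref{eq normal form} it suffices to treat a basis of $\fa$. Each basis element restricts to a Molino field on the sphere $S(V)$, whose dimension is smaller than $\dim M$, and so it has a Lipschitz representative there. The homogeneous extension of degree one is Lipschitz on $V$.
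\end{proof}

The next lemma would be obvious if the elements of $\fa$ were known to be linear. It replaces the smoothness hypothesis in the proof of Theorem~\ref{thmA}.

\begin{lemma}\label{lem odd}
For $Z\in\fa$, a regular point $v$ and any real $t\neq0$, we have $Z(tv)\equiv tZ(v)$ modulo $T_v\vol=T_{tv}\vol$.
\end{lemma}

\begin{proof}
Only the case $t=-1$ and $|v|=1$ needs proof. Let $Y$ be a continuous representative of $Z$ on $S(V)$. Let $\eta$ be a horizontal unit vector of the sphere at $v$, and put $c(s)=v\cos s+\eta\sin s$. The function $\langle Y(c(s)),\dot c(s)\rangle$ is continuous. It is locally constant at regular times, because there $c$ projects to a geodesic and $Y$ to a Killing field of a local quotient. The singular times are isolated, so the function is constant. Comparing $s=0$ with $s=\pi$ gives $\langle Y(v)+Y(-v),\eta\rangle=0$. Thus $Y(v)+Y(-v)$ is vertical.
\end{proof}

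\section{The Molino sheaf of the blow-up}

The complement of $E$ is a saturated open set on which $\pi$ is a foliated diffeomorphism. So $\pi$ identifies $\mol_{\blup{\Sg}{\fol}}$ with $\mol_\fol$ there. Since our description of the sheaf is independent of the metric, the following statement requires no choice of metric on the blow-up.

\begin{thm}\label{thm blowup}
Let $\fol$ be a complete singular Riemannian foliation with minimal locus $\Sg$. The identification off $E$ extends uniquely to an isomorphism of sheaves of Lie algebras
\[\mol_{\blup{\Sg}{\fol}}\cong\pi^{-1}\mol_\fol.\]
This sheaf is smooth if and only if $\mol_\fol$ is smooth on $M\setminus\Sg$.
\end{thm}

\begin{proof}
Let $x\in\Sg$ and $B=\overline{L_x}$. Write $V=V_0\oplus V_1$, where $V_0$ is the trivial factor. In a linear chart, $\Sg$ is $U\times V_0$. The group $K$ preserves both summands, so the sets $U\times V_0\times S(V_1)$ glue to a foliated bundle $\mathcal S\to B$. The blow-up of $\nu B$ is the quotient of $\mathcal S\times\RR$ by the involution $(\theta,t)\mapsto(-\theta,-t)$, and the blow-down is
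\[(u,v_0,\theta,t)\longmapsto(u,v_0,t\theta).\]
Give $\mathcal S\times\RR$ the product of the foliation of $\mathcal S$ with the foliation by points. By Lemma~\ref{lem basics}(iii), it agrees with the pullback of $\fol$ where $t\neq0$. A smooth field that is tangent to it for $t\neq0$ is tangent for $t=0$ too. Hence it is the pullback of $\blup{\Sg}{\fol}$.

Let $\hat x\in\pi^{-1}(x)$. Take a neighborhood $\hat O=O\times(-\delta,\delta)$ of $\hat x$, where $O\subset\mathcal S|_U$ is a small ball disjoint from its antipodal image and $\pi(\hat O)\subset U\times V^\varepsilon$. On transversals in $\hat O$, every holonomy transformation has the form $(y,t)\mapsto(h(y),\pm t)$. Moreover, if such a map is a holonomy transformation near one value of $t$, it is one for all $t$. Two conclusions follow by passing to $C^1$-limits. First, every section of $\mol_{\blup{\Sg}{\fol}}$ over $\hat O$ has the form $(Y(y),0)$. Second, a transverse field of this form is a section as soon as its restriction to $t>0$ is one.

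The part of $\hat O$ where $t>0$ is a connected open subset of $U\times V^\varepsilon$, on which $\mol_\fol$ is constant. So a section upstairs agrees for $t>0$ with a unique section $X$ of $\mol_\fol$ over $U\times V^\varepsilon$. It remains to show that every $X$ arises in this way and that the agreement persists for $t<0$.

By Theorem~\ref{thm normal form} we can write
\[X=\xi(w)+A_0(w)v_0+X'_w(v_1),\]
where $X'_w$ is the sum of a skew-symmetric linear field on $V_1$ and an element of $\fa$. It is tangent to spheres, and by Lemma~\ref{lem odd} it satisfies $X'_w(t\theta)\equiv tX'_w(\theta)$ for both signs of $t$. Therefore the transverse field
\[\hat X=\xi(w)+A_0(w)v_0+X'_w(\theta)\]
is independent of $t$ and is $\pi$-related to $X$ on both sides of $E$. By the second conclusion above it is a section of $\mol_{\blup{\Sg}{\fol}}$. Thus $X\mapsto\hat X$ is an isomorphism from the stalk of $\mol_\fol$ at $x$ onto $\mol_{\blup{\Sg}{\fol}}(\hat O)$. It agrees with the given identification on the dense set $\hat O\setminus E$. These isomorphisms therefore glue, preserve brackets, and are unique.

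Finally, a smooth representative of $\hat X$ near $(y,t_0)$ can be restricted to $t=t_0$, projected to $\mathcal S$, and extended independently of $t$. So smoothness at $(y,0)$ is equivalent to smoothness at $(y,t_0)$, which gives the last assertion.
\end{proof}

\begin{cor}\label{cor killing}
Let $\fol$ be a singular Riemannian foliation of a compact manifold $M$. Then $\mol_{\blup{}{\fol}}\cong\Pi^{-1}\mol_\fol$ and $\mathfrak g_{\blup{}{\fol}}\cong\mathfrak g_\fol$. If $\mol_\fol$ is globally constant, for instance if $M$ is simply connected, then $\blup{}{\fol}$ is a Killing foliation. In that case $M/\overline\fol$ is a Gromov--Hausdorff limit of Riemannian orbifolds $\blup{}{M}/\mathcal G_i$ of dimension $\codim\fol$, where the $\mathcal G_i$ are closed Riemannian foliations.
\end{cor}

\begin{proof}
Iterate Theorem~\ref{thm blowup}, and recall that a Killing foliation is one whose Molino sheaf is smooth and globally constant. For the last assertion, \cite[Proposition~5.1]{CS} gives adapted metrics for which $\blup{}{M}/\overline{\blup{}{\fol}}$ is arbitrarily close to $M/\overline\fol$, with no assumption on the sheaf. One then applies the approximation theorem of Caramello and Neubauer to the regular Killing foliation $\blup{}{\fol}$, exactly as in \cite[Theorem~5.2]{CS}.
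\end{proof}

\section{Smoothness of the Molino sheaf}

We need one more property of an infinitesimal foliation $(V,\vol)$. Let $\Omega\subset V_\reg$ be the set on which the evaluation $\fa\to V/T_v\vol$ is injective. It is open and is a union of leaf closures. It is also dense. Indeed, suppose that the evaluation has constant rank near $v$ and that $Z(v)=0$. In a local quotient, $\nabla Z$ vanishes on $\fa\cdot v$ because $\fa$ is abelian, and it takes values in $\fa\cdot v$ because the rank is constant. Being skew-symmetric, it is zero, so $Z=0$.

\begin{thm}\label{thm smooth}
Let $\fol$ be a complete singular Riemannian foliation, let $x\in M$, and let $(V,\vol)$ agree with $\fol_x$ up to a trivial factor. The following are equivalent.
\begin{enumerate}[(i)]
\item The sheaf $\mol_\fol$ is smooth at $x$.
\item Every element of $\fa$ is represented by a linear field in $\fk$.
\item There is a compact connected subgroup $H\subset K$ such that $\overline L=H\cdot L$ for every regular leaf $L$ of $\vol$.
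\end{enumerate}
\end{thm}

\begin{proof}
A skew-symmetric representative of an element of $\fa$ has no component along the trivial factor, and so it vanishes on that factor. Condition (ii) is therefore unaffected by trivial factors. In comparing (i) with (ii) we may take $V$ to be the fiber of a linear chart at $x$.

If (ii) holds, choose a linear map $\fa\to\fk$ selecting representatives. Then \eqref{eq normal form} is a smooth field, which gives (i).

Assume (i) and let $Z\in\fa$. By Theorem~\ref{thm normal form}, $Z$ is a section of $\mol_\fol$. Restrict a smooth representative to the fiber over $x$ and project it to $V$, obtaining a smooth field $Y$ near $0\in V$. For regular $v$ and small $\lambda>0$ we have $Y(\lambda v)\equiv\lambda Z(v)$ modulo $T_v\vol$. Differentiating at $\lambda=0$ shows that the linear field $dY_0$ represents $Z$. It is tangent to spheres and foliate on $V_\reg$, so it lies in $\fk$. This proves (ii).

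Assume (ii), and let $H$ be the closure of the group generated by the flows of all linear representatives of elements of $\fa$. It preserves each regular leaf closure $\overline L$. By (M1), the sets $H\cdot L'$, for leaves $L'\subset\overline L$, are open in $\overline L$. They partition this connected set, so (iii) holds.

Assume (iii), and let $Z_1,\dots,Z_m$ be a basis of $\fa$. On $\Omega$, the transverse field induced by $A\in\mathrm{Lie}(H)$ is $\sum_if_iZ_i$ for smooth basic functions $f_i$. These are constant on leaf closures, so $Z_jf_i=0$. The Killing equation, evaluated on $Z_j$ and an arbitrary normal vector $\eta$, then reads
\[\sum_idf_i(\eta)\,\langle Z_i,Z_j\rangle=0.\]
So the $f_i$ are locally constant. By unique continuation, $A$ represents an element of $\fa$. For a leaf $L\subset\Omega$, the smooth surjection $H\times L\to\overline L$ is a submersion somewhere, by Sard's theorem. Hence $\mathrm{Lie}(H)$ spans $T\overline L/T\vol$ at some point of $\Omega$, and $\mathrm{Lie}(H)\to\fa$ is onto. This proves (ii).
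\end{proof}

\begin{cor}\label{cor classes}
In the setting of Theorem~\ref{thm smooth}, the sheaf $\mol_\fol$ is smooth at $x$ in each of the following cases.
\begin{enumerate}[(a)]
\item The leaves of $\vol$ are the sets $H_0\cdot L'$, where $L'$ runs over the leaves of a closed infinitesimal foliation $\vol'$ and $H_0\subset\mathrm O(V)$ is a connected Lie subgroup preserving $\vol'$. This includes all closed and all homogeneous $\vol$.
\item The closure $\overline\vol$ is homogeneous.
\item $\dim\vol\leq3$.
\item The codimension of $\vol$ in $V$ is at most three.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The group $H=\overline{H_0}$ preserves $\vol'$ and normalizes $H_0$, so it preserves $\vol$. By compactness, the closure of $H_0\cdot L'$ is $H\cdot L'$.

(b) Let $H$ be a compact connected group whose orbits are the leaf closures. We only have to show that it preserves $\vol$. Let $N\subset\Omega\cap S(V)$ be a leaf closure, and represent each $Z\in\fa$ on $N$ by a field orthogonal to the leaves. The functions $\langle Z,Z'\rangle$ are basic, hence constant on $N$. As $\fa$ is abelian and spans $TN/T\vol$, the basic $1$-forms $Z^\flat|_N$ are closed. Their common kernel is $T\vol$.

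By the Killing equation, $\operatorname{div}_NZ=-\langle Z,\mathbf H\rangle$, where $\mathbf H$ is the mean curvature vector of the leaves. For singular Riemannian foliations of round spheres, $\mathbf H$ is basic on the regular locus, since the shape operator of a basic field has constant eigenvalues along each regular leaf \cite{Ra}. So $\operatorname{div}_NZ$ is constant on the compact manifold $N$, and it must vanish. The forms $Z^\flat|_N$ are thus harmonic, and the connected group $H$ fixes them. It follows that $H$ preserves $T\vol$ on $\Omega$. By density and Lemma~\ref{lem basics}, $\mathrm{Lie}(H)\subset\fk$.

(c) Singular Riemannian foliations of round spheres with leaves of dimension at most three are homogeneous \cite[Main Theorem]{Ra}, so (a) applies.

(d) We may assume that $\fa\neq0$. Then a leaf closure $N$ as in (b) has codimension at most one in $S(V)$. If $N=S(V)$, then (b) applies. Otherwise $\overline\vol$ is the cone over an isoparametric family of hypersurfaces. The compact manifold $N$ carries a nowhere vanishing closed $1$-form, so it is not simply connected. The complement of the focal sets is $N\times\RR$, so one focal set has codimension two. In other words, one of the multiplicities equals one. Such families are homogeneous, by results of Cartan, M\"unzner, Takagi \cite{Ta} and Dorfmeister--Neher \cite{DN} (see \cite[Chapter~3]{CR}). Again (b) applies.
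\end{proof}

\begin{cor}\label{cor codim}
For a complete singular Riemannian foliation $\fol$, the points at which $\mol_\fol$ is not smooth form a closed union of strata of codimension at least eight. This set is empty if $\dim\fol\leq3$, if $\codim\fol\leq3$, or if $\dim M\leq7$.
\end{cor}

\begin{proof}
Smoothness is an open condition, and condition (ii) of Theorem~\ref{thm smooth} depends only on the stratum of $x$. Take $\vol$ to be $\fol_x$ with its trivial factor removed. Then $\dim V$ is the codimension of the stratum, $\dim\vol\leq\dim\fol$, and $\codim\vol\leq\codim\fol$. At a point where smoothness fails, both $\dim\vol$ and $\codim\vol$ are at least four, by Corollary~\ref{cor classes}.
\end{proof}

\begin{obs}\label{rem remains}
By Theorem~\ref{thm smooth}, the strong Molino conjecture is equivalent to the following statement, which we have not been able to prove. \emph{For every singular Riemannian foliation of a round sphere, the closures of the regular leaves are their saturations by a compact connected group of foliated isometries.} Class (a) of Corollary~\ref{cor classes} is stable under products. It is also stable under composition with Clifford foliations \cite{Ra2}, because rotations of the base lift to the spin group. We know of no infinitesimal foliation outside this class.
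\end{obs}

\section{Closed leaves and the Euler characteristic}

For a singular Riemannian foliation of a compact manifold $N$, put
\[N_k=\{x\in N\mid d(x)=k\}.\]
By Corollary~\ref{cor defect}, this is a locally closed union of strata. We write $\chi_c$ for the Euler characteristic of rational cohomology with compact supports. Say that the foliation has \emph{property $(\mathrm P_k)$} if every leaf closure in $N_k$ has zero Euler characteristic.

Property $(\mathrm P_k)$ passes to the blow-up along the minimal locus and to its exceptional divisor $E$. To see this, use the product model of Section~\ref{sec blowups}. Each leaf closure in $E$ is covered, with degree at most two, by a leaf closure in a small distance tube about $\Sg$. The corresponding infinitesimal foliations differ only by trivial factors, whether they are computed in $E$, in the blow-up, or in $N$.

\begin{lemma}\label{lem additivity}
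If $(\mathrm P_k)$ holds, then $H^*_c(N_k;\mathbb Q)$ is finite dimensional and $\chi_c(N_k)=0$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim N$ and then on the depth, treating disconnected manifolds one component at a time. Suppose that the depth is positive, and let $\hat N$ be the blow-up. Then $N_k\setminus\Sg\cong\hat N_k\setminus E_k$. The long exact sequences for the closed subsets $\Sg\cap N_k\subset N_k$ and $E_k\subset\hat N_k$ give finite dimensionality and
\[\chi_c(N_k)=\chi(\Sg\cap N_k)+\chi_c(\hat N_k)-\chi_c(E_k).\]
The last two terms vanish by induction. The set $\Sg\cap N_k$ is a union of components of $\Sg$, on which the foliation is regular. So the lemma reduces to the following claim: a compact manifold with a regular Riemannian foliation, all of whose leaf closures have zero Euler characteristic, has zero Euler characteristic.

Suppose first that this regular foliation is closed. Then the Euler characteristic of the manifold is the product of that of a generic leaf and the orbifold Euler characteristic of the leaf space (see the proof of \cite[Proposition~4.6]{CS}), so it vanishes. The reduction above preserves closedness, so the lemma holds for all closed singular foliations. Applying it, with $k=0$, to the closure of a regular foliation proves the claim in general.
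\end{proof}

\begin{prop}\label{prop leaf}
Let $M$ be compact with finite fundamental group, and let $B$ be a leaf closure of a singular Riemannian foliation of $M$. If $\chi(B)\neq0$, then $B$ is a leaf and $\pi_1(B)$ is finite.
\end{prop}

\begin{proof}
A component of the preimage of $B$ in the universal cover is a leaf closure of the lifted foliation, and it finitely covers $B$. So we may assume that $M$ is simply connected. Then $\mol_\fol$ is constant. If $B$ is not a leaf, (M1) provides a transverse field on $B$ that is nonzero somewhere. Its length is basic, hence constant on $B$, which contradicts the Poincar\'e--Hopf theorem.

By \cite[Theorem~A]{RK}, every leaf of a closed singular Riemannian foliation of a compact simply connected manifold is finitely covered by a nilpotent space. Apply this to $\overline\fol$, and let $B'\to B$ be such a cover. If the finitely generated nilpotent group $\pi_1(B')$ is infinite, it surjects onto $\mathbb Z$. The corresponding infinite cyclic cover $B''$ is nilpotent with finitely generated homotopy groups, so its homology is finitely generated \cite[Theorem~II.2.16]{HMR}. Let $\tau$ generate its deck group. Milnor's exact sequence \cite{Mi}
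\[\cdots\longrightarrow H_i(B'';\mathbb Q)\xrightarrow{\ \tau-1\ }H_i(B'';\mathbb Q)\longrightarrow H_i(B';\mathbb Q)\longrightarrow\cdots\]
then gives $\chi(B')=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm euler}
Let $\fol$ be a singular Riemannian foliation of a compact manifold $M$ with finite fundamental group, and put $m=\dim\mathfrak g_\fol$.
\begin{enumerate}[(i)]
\item The set $M_m$ is closed and $\chi(M)=\chi(M_m)$.
\item If $\chi(M)\neq0$, then $\fol$ is closed if and only if every $\fol_x$ is closed.
\item If $\fol$ is not closed, then $\chi(\blup{}{M})=0$. Equivalently, $\chi(M)=\sum_j\chi(\Sg_j)$, where the sum runs over the components of even codimension of the centers in the desingularization.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop leaf} and Corollary~\ref{cor defect}, every leaf closure with nonzero Euler characteristic lies in $M_m$. Thus $(\mathrm P_k)$ holds for each $k<m$, and Lemma~\ref{lem additivity} gives $\chi_c(M_k)=0$. The sets $\{d\geq k\}$ form a filtration of $M$ by closed subsets, so $\chi(M)=\chi_c(M_m)$. In the local models, the compact set $M_m$ is a product of a Euclidean space and a cone. It is therefore locally contractible, and $\chi_c(M_m)=\chi(M_m)$. This proves (i).

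If $\chi(M)\neq0$, then $M_m$ is nonempty, so $m=\max_xd(x)$. Now (ii) follows from (M1), applied to $\fol$ and to each $\fol_x$.

If $\fol$ is not closed, then $m>0$ and $(\mathrm P_0)$ holds. This property passes to each successive blow-up. The function $d$ vanishes identically for the regular foliation $\blup{}{\fol}$, so Lemma~\ref{lem additivity} gives $\chi(\blup{}{M})=0$. Blowing up a connected center $\Sg'$ leaves the Euler characteristic unchanged if $\codim\Sg'$ is odd, and subtracts $\chi(\Sg')$ if it is even \cite[Section~4]{CS}. This proves (iii).
\end{proof}

\begin{example}
For an irrational linear flow on $S^4\subset\mathbb C^2\times\RR$ we have $m=1$, and $M_1$ consists of the two poles. This agrees with $\chi(S^4)=2$, and it shows that the infinitesimal condition in (ii) cannot be dropped. The hypothesis on the fundamental group cannot be dropped either. Suspend a representation of the fundamental group of a surface of genus two whose image is generated by an irrational rotation of $S^2$. The result is a regular, nonclosed Riemannian foliation of a compact manifold with Euler characteristic $-4$.
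\end{example}

\begin{thebibliography}{99}

\bibitem{Al} M.~M. Alexandrino, \emph{Desingularization of singular Riemannian foliation}, Geom. Dedicata \textbf{149} (2010), 397--416.

\bibitem{AIMS} M.~M. Alexandrino, M.~K. Inagaki, M. de Melo and I. Struchiner, \emph{Lie groupoids and semi-local models of singular Riemannian foliations}, Ann. Global Anal. Geom. \textbf{61} (2022), 593--619.

\bibitem{AR} M.~M. Alexandrino and M. Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017), 2577--2590.

\bibitem{Ca} F.~C. Caramello Jr., \emph{Equivariant basic cohomology of singular Riemannian foliations}, arXiv:2209.12334.

\bibitem{CS} F.~C. Caramello Jr. and L. Ribeiro dos Santos, \emph{Blown-up singular Riemannian foliations}, arXiv:2512.07069.

\bibitem{CS2} F.~C. Caramello Jr. and L. Ribeiro dos Santos, \emph{Infinitesimally polar Killing foliations via geometric resolutions}, arXiv:2610.25582.

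\bibitem{CT} F.~C. Caramello Jr. and D. T\"oben, \emph{Positively curved Killing foliations via deformations}, arXiv:1802.08922.

\bibitem{CR} T.~E. Cecil and P.~J. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem{DN} J. Dorfmeister and E. Neher, \emph{Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra \textbf{13} (1985), 2299--2368.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{dMRS} M. de Melo, L. Ribeiro dos Santos and I. Struchiner, \emph{Reeb stability for singular Riemannian foliations}, arXiv:2611.33609.

\bibitem{dMS} M. de Melo and I. Struchiner, \emph{The closure of linear foliations}, arXiv:2501.19103.

\bibitem{MR} R.~A.~E. Mendes and M. Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4931--4949.

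\bibitem{MR2} R.~A.~E. Mendes and M. Radeschi, \emph{Singular Riemannian foliations and their quadratic basic polynomials}, Transform. Groups \textbf{25} (2020), 251--277.

\bibitem{Mi} J. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{molinodes} P. Molino, \emph{D\'esingularisation des feuilletages riemanniens}, Amer. J. Math. \textbf{106} (1984), 1091--1106.

\bibitem{molino} P. Molino, \emph{Riemannian foliations}, with appendices by G. Cairns, Y. Carri\`ere, \'E. Ghys, E. Salem and V. Sergiescu, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{Ra} M. Radeschi, \emph{Low dimensional singular Riemannian foliations on spheres}, arXiv:1203.6113.

\bibitem{Ra2} M. Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

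\bibitem{RK} M. Radeschi and E. Khalili Samani, \emph{On the topology of leaves of singular Riemannian foliations}, arXiv:2203.15910.

\bibitem{Ta} R. Takagi, \emph{A class of hypersurfaces with constant principal curvatures in a sphere}, J. Differential Geom. \textbf{11} (1976), 225--233.

\end{thebibliography}

\end{document}
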